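\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tT}{\widetilde{T}}
\DeclareMathOperator{\conv}{conv}

\title{Listing non-crossing spanning trees by empty-triangle rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the non-crossing spanning trees on any set of at least three points in general position in the plane can be listed cyclically so that each step rotates a single edge about one of its end vertices across an empty triangle.
Consequently, four of the five standard flip graphs on these trees are Hamiltonian for every such point set.
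We also obtain a listing of this kind, not necessarily cyclic, for the trees that cross none of a given set of non-crossing obstacle segments, and we generate it with polynomial delay and in polynomial space.
In particular, the spanning trees of any maximal planar graph can be listed so that each step exchanges two edges of a triangular face.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a set of $n$ points in the plane in \emph{general position}, i.e., with no three points on a line.
We draw graphs on~$S$ with straight edges, and we say that two distinct segments \emph{cross} if they share a point that is interior to both.
We write~$\cT(S)$ for the set of \emph{non-crossing spanning trees} on~$S$.
A \emph{flip} turns a tree $T\in\cT(S)$ into another tree $T-e+f\in\cT(S)$ by removing one edge~$e$ and adding one edge~$f$.
The corresponding \emph{flip graph} has vertex set~$\cT(S)$, and its edges are the flips.

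A Hamilton path in a flip graph is called a \emph{Gray code}, and a Hamilton cycle is called a \emph{cyclic} Gray code; see the survey~\cite{Mut}.
For the spanning trees of an abstract graph, such listings go back to Cummins~\cite{Cum}.
The geometric setting is different, as $\cT(S)$ fails to be the set of bases of a matroid already for four points in convex position.
Avis and Fukuda~\cite{AF} proved that the flip graph on~$\cT(S)$ is connected.
Hernando, Hurtado, M\'arquez, Mora and Noy~\cite{HHMMN} found a Hamilton cycle for points in convex position, and Aichholzer, Aurenhammer, Huemer and Vogtenhuber~\cite{AAHV} constructed a Gray code for all point sets in general position.
These theorems concern arbitrary flips, in which $e$ and~$f$ may be far apart.

\subsection{Restricted flips}

There are four standard ways to make flips more local, each more restrictive than the previous one; see Nichols, Pilz, T\'oth and Zehmakan~\cite{NPTZ}.
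A flip that replaces~$e$ by~$f$ is
\begin{itemize}[leftmargin=8mm]
\item \emph{compatible}, if $e$ and~$f$ do not cross;
\item a \emph{rotation}, if $e=uv$ and $f=uw$ have a common end vertex;
\item an \emph{empty-triangle rotation}, if moreover the interior of the triangle~$uvw$ is disjoint from both trees (so it contains no point of~$S$);
\item a \emph{slide}, if moreover $vw$ is an edge of both trees.
\end{itemize}
Even slides suffice to connect~$\cT(S)$~\cite{AAH}, which raises the question of how local the steps of a Gray code can be.

\begin{problem}
\label{prob:rot}
Does every point set~$S$ in general position admit a Gray code for~$\cT(S)$ that uses only rotations, or even only empty-triangle rotations?
Can it be made cyclic?
\end{problem}

This is the geometric counterpart of the question of Cameron, Grubb and Sawada~\cite{CGS} on \emph{pivot} Gray codes, which list the spanning trees of an abstract graph by exchanging edges with a common end vertex.

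For points in convex position the answer is positive.
In this case the trees correspond to the quadrangulations of a convex $2n$-gon, slides correspond to flips of diagonals, and the resulting graph is Hamiltonian by a theorem of Huemer, Hurtado and Pfeifle~\cite{HHP}.
For general point sets, we are not aware of an earlier answer, even for plain rotations and non-cyclic listings.

\subsection{Our results}

We answer all parts of Problem~\ref{prob:rot} affirmatively.

\begin{theorem}
\label{thm:cycle}
For any set~$S$ of $n\geq 3$ points in general position, there is a cyclic Gray code for~$\cT(S)$ that uses only empty-triangle rotations.
\end{theorem}

Hence the flip graphs for arbitrary flips, compatible flips, rotations, and empty-triangle rotations are all Hamiltonian.

Our method also allows constraints.
Let $O$ be a set of pairwise non-crossing segments between points of~$S$, called \emph{obstacles}.
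We write $\cT(S,O)$ for the set of trees in~$\cT(S)$ in which no edge crosses an obstacle.
These trees may use obstacles as edges.

\begin{theorem}
\label{thm:path}
For any set~$S$ in general position and any set~$O$ of obstacles, there is a Gray code for~$\cT(S,O)$ that uses only empty-triangle rotations, where the interior of each triangle is also disjoint from all obstacles.
\end{theorem}

\begin{theorem}
\label{thm:algo}
A Gray code as in Theorem~\ref{thm:path} can be generated with delay and space polynomial in~$n$.
\end{theorem}

Here we count an orientation test for three points as one operation.

If $O$ is a triangulation of~$S$, then $\cT(S,O)$ is the set of all spanning trees of the graph~$O$, and the triangles in Theorem~\ref{thm:path} are its inner faces.
Every maximal planar graph can be drawn as such a triangulation by F\'ary's theorem, and so can every maximal outerplanar graph, on points in convex position.

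\begin{corollary}
\label{cor:tri}
The spanning trees of any maximal planar or maximal outerplanar graph can be listed so that each step exchanges two edges of a triangular face.
\end{corollary}

This strengthens the existence of pivot Gray codes for fan graphs~\cite{CGS,MMW} and for outerplane triangulations~\cite{BM}.

\subsection{Related work}

Much of the literature on these flip graphs is about their diameter; see~\cite{BKUV,NPTZ} and the references there.
Algorithms that list~$\cT(S)$ without any closeness condition are given in~\cite{AF,KT}.

Our proofs follow a well-known scheme: delete a point, list the smaller objects, and run through the extensions of each of them alternately forwards and backwards.
It was used for triangulations of a convex polygon by Hurtado and Noy~\cite{HN}, and for non-crossing trees in~\cite{HHMMN,AAHV}.
Our contribution is a way of grouping the extensions so that each group can be traversed by empty-triangle rotations.
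The scheme does not yield a cycle when the number of smaller objects is odd.
We repair this by treating two groups together, similarly to the phase-switching edges of Backman, Hoang and Poliakova~\cite{BHP}, except that our two groups need not be consecutive.

\subsection{Outline of this paper}

Theorems~\ref{thm:path} and~\ref{thm:algo} are proved in Section~\ref{sec:path}.
Section~\ref{sec:cycle} builds on the same lemmas to prove Theorem~\ref{thm:cycle}.
Section~\ref{sec:open} lists some remaining questions.

\section{Proof of Theorems~\ref{thm:path} and~\ref{thm:algo}}
\label{sec:path}

We start with a listing problem that involves no geometry (Lemma~\ref{lem:comb}).
We then study what can be seen from a point~$p$ on the convex hull (Lemmas~\ref{lem:free} and~\ref{lem:visible}).
This lets us partition the trees into instances of the first problem, one for each tree on the points other than~$p$ (Lemmas~\ref{lem:fiber} and~\ref{lem:partition}).

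\subsection{Combs}

A \emph{comb} consists of \emph{positions} $1,\ldots,k$, a partition of the positions into \emph{blocks}, and a set of \emph{links}.
Each link joins two consecutive positions $i$ and~$i+1$, and is then denoted by~$\ell_i$.
We require the following.
\begin{enumerate}[label=(C\arabic*),leftmargin=12mm]
\item The links form a tree on the set of blocks (without loops or parallel edges).
\item Removing any link from this tree splits the positions into two sets, at least one of which is an interval.
\end{enumerate}
Every position~$i$ also has a \emph{spoke}~$s_i$.
We order spokes and links as $s_1<\ell_1<s_2<\ell_2<\cdots<s_k$, skipping the links that do not exist.
A \emph{state} is a set~$\sigma$ of spokes and links with the following properties.
\begin{enumerate}[label=(S\arabic*),leftmargin=12mm]
\item In this order, the elements of~$\sigma$ alternate between spokes and links, and the first and last of them are spokes.
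\item After removing the links in~$\sigma$ from the tree in~(C1), every component contains exactly one position whose spoke is in~$\sigma$.
\end{enumerate}
Two states are \emph{adjacent} if their symmetric difference consists of two of the elements $s_i,\ell_i,s_{i+1}$ for some~$i$.

For example, the comb with three singleton blocks has eight states, and they form the path
\[
s_1,\quad s_1\ell_1s_2,\quad s_2,\quad s_2\ell_2s_3,\quad s_1\ell_2s_3,\quad s_1\ell_1s_2\ell_2s_3,\quad s_1\ell_1s_3,\quad s_3.
\]

\begin{lemma}
\label{lem:comb}
The graph of states of any comb has a Hamilton path from~$\{s_1\}$ to~$\{s_k\}$.
\end{lemma}

\begin{proof}
We use induction on the number of links.
If there are none, then there is only one block, and $\{s_1\},\ldots,\{s_k\}$ is the desired path.

Otherwise the tree in~(C1) has at least two leaves.
By~(C2), a leaf block that is not an interval contains both~$1$ and~$k$.
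So some leaf block is an interval $C=\{h,\ldots,j\}$, and its link is~$\ell_{h-1}$ or~$\ell_j$.
The lemma is invariant under reversing the order of positions, so we may assume that the link is~$\ell_j$.

Delete~$C$ and~$\ell_j$, keeping the names of all other positions.
This gives a smaller comb, in which $h-1$ and~$j+1$ are consecutive and not joined by a link (if $h>1$).
Let $Q$ be its Hamilton path given by induction.
We call a state on~$Q$ \emph{even} or \emph{odd} according to the parity of its number of elements before~$s_{j+1}$, and we call it \emph{anchored} if it contains~$s_{j+1}$.
Anchored states are even by~(S1).

\medskip\noindent\emph{The states.}
We claim that the following list contains every state of the original comb exactly once, where $\sigma$ ranges over~$Q$ and $t$ ranges over~$C$:
\begin{equation}
\label{eq:states}
\sigma;\qquad
\sigma^t:=\sigma+s_t+\ell_j\ \text{ for even $\sigma$};\qquad
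\sigma_t:=\sigma-s_{j+1}+s_t\ \text{ for anchored $\sigma$}.
\end{equation}
Indeed, the first kind are the states that contain neither~$\ell_j$ nor a spoke of~$C$.
A state that contains~$\ell_j$ contains exactly one spoke~$s_t$ of~$C$, and the consecutive pair $s_t,\ell_j$ fits into an alternating sequence precisely after an even number of elements.
This gives the second kind.
Finally, if $\ell_j$ is not in the state, then $C$ and~$j+1$ lie in the same component in~(S2), so exchanging $s_t$ with~$s_{j+1}$ affects neither~(S1) nor~(S2).
This gives the third kind.

The states in~\eqref{eq:states} that arise from the same~$\sigma$ form the \emph{cell} of~$\sigma$.
If $\sigma$ is odd, its cell contains only~$\sigma$.
If $\sigma$ is even and not anchored, its cell is the path $\sigma^h,\sigma^{h+1},\ldots,\sigma^j,\sigma$.
If $\sigma$ is anchored, its cell additionally contains the path $\sigma_h,\sigma_{h+1},\ldots,\sigma_j,\sigma$ and all edges~$\sigma^t\sigma_t$.
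Therefore,
\begin{equation}
\label{eq:corners}
\text{the cell of an anchored $\sigma$ has a spanning path between any two of $\sigma,\sigma^h,\sigma_h$.}
\end{equation}
To get from~$\sigma^h$ to~$\sigma_h$, we join the two paths at~$\sigma$.
To get from either of them to~$\sigma$, we zigzag through all edges~$\sigma^t\sigma_t$ and then step to~$\sigma$.

\medskip\noindent\emph{Joining the cells.}
Call an edge of~$Q$ a \emph{jump} if its states differ in~$\{s_{h-1},s_{j+1}\}$.
No state on~$Q$ contains both of these spokes, so a jump joins an anchored state~$\sigma$ to the odd state $\bar\sigma:=\sigma-s_{j+1}+s_{h-1}$.
In particular, every state is incident with at most one jump.
All other edges of~$Q$ join two even states or two odd states.
We replace each edge of~$Q$ by an edge between the corresponding cells, as follows.
\begin{itemize}[leftmargin=8mm]
\item An edge between odd states is kept.
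\item A jump~$\bar\sigma\sigma$ is replaced by~$\bar\sigma\sigma_h$.
\item Let $\sigma\tau$ be an edge between even states, with $\sigma$ before~$\tau$ on~$Q$.
If an odd number of even states come after~$\sigma$ on~$Q$, we replace it by~$\sigma^h\tau^h$.
Otherwise we keep it.
\end{itemize}
The last state~$\{s_k\}$ of~$Q$ is even, and we want to end in it.
If $h>1$, we start in the first state~$\{s_1\}$ of~$Q$, which is odd.
If $h=1$, there are no jumps, the first state $\sigma=\{s_{j+1}\}$ is anchored, and we start in $\sigma_h=\{s_1\}$.

This prescribes an entry and an exit for every cell.
Consider the cell of an even state~$\sigma$.
If one of the two is~$\sigma_h$, then $\sigma$ is anchored and the other one is~$\sigma$ or~$\sigma^h$.
In all other cases they are $\sigma$ and~$\sigma^h$, in some order.
This is because the third rule alternates along consecutive even states, and it uses~$\tau^h$ when $\tau$ is the last state.
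By~\eqref{eq:corners} and the description of the cells, every cell has a spanning path from its entry to its exit.
Together, these form the required Hamilton path.
\end{proof}

\subsection{Visibility from a hull vertex}

We now fix~$S$ and~$O$.
A set $P\subseteq S$ is \emph{closed} if $\conv(P)\cap S=P$.
Deleting a vertex of~$\conv(P)$ from a closed set~$P$ gives a closed set.
Let $G_P$ be the graph on~$P$ whose edges are all segments that cross no obstacle.
It contains every obstacle with both ends in~$P$.
Let $\cT_P$ be the set of non-crossing spanning trees of~$G_P$.
Let $\cF_P$ be the graph on~$\cT_P$ whose edges are the empty-triangle rotations for which the interior of the triangle meets no obstacle.
All three sides of such a triangle are edges of~$G_P$.

We call a vertex~$p$ of~$\conv(P)$ \emph{free} if no obstacle~$pw$ with $w\notin P$ meets the interior of~$\conv(P)$.

\begin{lemma}
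\label{lem:free}
Every nonempty closed set~$P$ has a free vertex.
\end{lemma}

\begin{proof}
An obstacle that prevents a vertex from being free has its other end outside~$\conv(P)$, so it intersects~$\conv(P)$ in a chord.
If there is no such chord, we are done.
Otherwise, choose such a chord~$c$ and one of its two open sides so that this side contains as few vertices of~$\conv(P)$ as possible.
It contains at least one vertex~$p$.
If $p$ were not free, then its chord~$c'$ would be disjoint from~$c$, as obstacles do not cross and $S$ is in general position.
Within~$\conv(P)$, the open side of~$c'$ that avoids~$c$ would then lie in the chosen side and miss~$p$, contradicting minimality.
\end{proof}

Until the end of Section~\ref{sec:fibers}, let $P$ be a closed set with $|P|\geq 2$ and $\cT_P\neq\emptyset$, and let $p$ be a free vertex.
We order $P-p$ clockwise around~$p$, from one hull neighbor of~$p$ to the other.
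Let $q_1,\ldots,q_d$ be the neighbors of~$p$ in~$G_P$ in this order, and note that $d\geq 1$.
For a non-crossing spanning subgraph~$F$ of~$G_{P-p}$, the point~$q_i$ is \emph{$F$-visible} if $pq_i$ crosses no edge of~$F$.
If $v_1,\ldots,v_k$ are the $F$-visible points in order, then the segments $v_iv_{i+1}$ are the \emph{windows} of~$F$.

\begin{lemma}
\label{lem:visible}
With this notation, the following statements hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=10mm]
\item No edge of~$G_P$ crosses $pq_1$ or~$pq_d$. In particular, $v_1=q_1$ and $v_k=q_d$.
\item The interior of each triangle $pv_iv_{i+1}$ contains no point of~$S$, and it meets no obstacle and no edge of~$F$.
\item Adding any set of windows to~$F$ gives a non-crossing subgraph of~$G_{P-p}$ with the same visible points.
\item There are no indices $a<b<a'<b'$ such that $v_a,v_{a'}$ lie in one component of~$F$ and $v_b,v_{b'}$ lie in another.
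\end{enumerate}
\end{lemma}

\begin{proof}
All triangles considered below lie in~$\conv(P)$, so any point of~$S$ in them belongs to~$P$.

(i) Suppose that an edge~$xy$ of~$G_P$ crosses~$pq_1$ at the point~$c$, where $x$ comes before~$q_1$.
Among the points of~$P-p$ in the closed triangle~$pcx$, let $z$ be the last one in our order.
Let $c'$ be the point where the ray from~$p$ through~$z$ meets~$cx$.
The triangle~$pcc'$ has no point of~$S$ in its interior.
An obstacle that crosses~$pz$ would enter this triangle, and it would cross~$pq_1$ or~$xy$ when leaving it, which is impossible.
Hence $z$ is a neighbor of~$p$ that comes before~$q_1$, a contradiction.
The argument for~$q_d$ is symmetric.

(ii) Write $x=v_i$, $y=v_{i+1}$ and $K=O\cup E(F)$.
No segment of~$K$ crosses~$px$ or~$py$.
Suppose that the triangle~$pxy$ has points of~$S$ in its interior, and let $z$ be one that is farthest from the line~$xy$.
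The line through~$z$ parallel to~$xy$ cuts off a triangle at~$p$ with no point of~$S$ in its interior.
So any segment of~$K$ that crosses~$pz$ also crosses~$px$ or~$py$.
It follows that $z$ is $F$-visible and comes between $x$ and~$y$, a contradiction.

Consequently, a segment of~$K$ that meets the interior of~$pxy$ must have~$p$ as an end vertex, so it is an obstacle~$pw$.
As $p$ is free, we have $w\in P$.
Then $pw$ is an edge of~$G_P$ that crosses no edge of~$F$, and again $w$ is an $F$-visible point between $x$ and~$y$.

(iii) By~(ii), a window crosses no obstacle and no edge of~$F$.
Different windows lie in different wedges at~$p$, so they cross neither each other nor any segment~$pv_i$.

(iv) The segments $pv_a$ and~$pv_{a'}$, together with a path in~$F$ from~$v_a$ to~$v_{a'}$, form a simple closed curve.
The segments $pv_b$ and~$pv_{b'}$ leave~$p$ on different sides of this curve and do not meet it again.
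So no path in another component of~$F$ can join $v_b$ and~$v_{b'}$.
\end{proof}

\subsection{The fibers}
\label{sec:fibers}

Let $T\in\cT_{P-p}$, and let $v_1,\ldots,v_k$ be the $T$-visible points.
We associate a comb with~$T$.
Its spokes are the segments $s_i=pv_i$.
The window $v_iv_{i+1}$ is a link~$\ell_i$ if it is an edge of~$T$ whose removal makes no further point visible.
Two positions are in the same block if their points are connected in~$T$ without using links.

Every component of~$T$ minus its links contains a visible point, so (C1) holds.
Applying Lemma~\ref{lem:visible}~(iv) to~$T-\ell_i$ gives~(C2).
Moreover,
\begin{equation}
\label{eq:links}
\text{removing any set of links from~$T$ makes no further point visible,}
\end{equation}
because each segment~$pq_j$ crosses at most one window.

For a state~$\sigma$ of this comb, let $T(\sigma)$ be obtained from~$T$ by removing the links in~$\sigma$ and adding the spokes in~$\sigma$.
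This graph is non-crossing, and by~(S2) it is a spanning tree of~$G_P$.
The set~$X(T)$ of all trees~$T(\sigma)$ is the \emph{fiber} of~$T$.

\begin{lemma}
\label{lem:fiber}
For every $T\in\cT_{P-p}$, the graph~$\cF_P$ has a path from $T+pq_1$ to~$T+pq_d$ with vertex set~$X(T)$.
Furthermore, if $T$ and~$T'$ are adjacent in~$\cF_{P-p}$ and $q\in\{q_1,q_d\}$, then $T+pq$ and~$T'+pq$ are adjacent in~$\cF_P$.
\end{lemma}

\begin{proof}
If $\sigma$ and~$\tau$ are adjacent states, then the trees $T(\sigma)$ and~$T(\tau)$ differ in two sides of a triangle~$pv_iv_{i+1}$.
By Lemma~\ref{lem:visible}~(ii), they are adjacent in~$\cF_P$.
The first claim now follows from Lemmas~\ref{lem:comb} and~\ref{lem:visible}~(i).

For the second claim, consider the triangle of the rotation from~$T$ to~$T'$.
The point~$p$ lies outside it, and $pq$ crosses none of its sides by Lemma~\ref{lem:visible}~(i).
So $pq$ avoids its interior.
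\end{proof}

\begin{lemma}
\label{lem:partition}
Every tree $R\in\cT_P$ lies in exactly one fiber.
\end{lemma}

\begin{proof}
Let $F:=R-p$, and let $v_1,\ldots,v_k$ be the $F$-visible points.
They include the neighbors $u_1,\ldots,u_r$ of~$p$ in~$R$, listed in order, and each component of~$F$ contains exactly one~$u_j$.
A \emph{selection} is a set $W=\{w_1,\ldots,w_{r-1}\}$ of windows of~$F$ such that $w_j$ lies between $u_j$ and~$u_{j+1}$.
It is \emph{valid} if it forms a spanning tree on the set of components of~$F$.

If $R=T(\sigma)$, then $T$ and~$F$ have the same windows by~\eqref{eq:links}, so by~(S1) we have $T=F+W$ for a valid selection~$W$.
Conversely, let $W$ be a valid selection.
By Lemma~\ref{lem:visible}~(iii), the tree $T:=F+W$ belongs to~$\cT_{P-p}$, and every element of~$W$ is a link of~$T$.
Then $\sigma:=W\cup\{pu_1,\ldots,pu_r\}$ is a state with $T(\sigma)=R$.
We therefore have to show that there is exactly one valid selection.

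This statement depends only on the sequence $v_1,\ldots,v_k$, its partition into classes by the components of~$F$, and the marked element~$u_j$ of each class.
We prove it by induction on~$r$ for all partitions that avoid the pattern in Lemma~\ref{lem:visible}~(iv), with windows understood as pairs of consecutive elements.
For $r=1$ the empty selection is valid.

Let $r\geq 2$.
A class~$C$ that minimizes the distance between its first and last element is an interval, as otherwise another class would be nested strictly between these two elements.
Let $u_j$ be the marked element of~$C$.

{\bf Case~(a):} $j\in\{1,r\}$, say $j=1$.
The only window that can be selected and that joins~$C$ to another class is the one at the right end of~$C$.
So every valid selection has this window as~$w_1$, and $C$ is a leaf of its tree.
We delete~$C$ and~$w_1$ and apply induction.

{\bf Case~(b):} $1<j<r$.
Let $\lambda$ and~$\rho$ be the windows that leave~$C$ at its left and right end.
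Every valid selection has $w_{j-1}=\lambda$ or $w_j=\rho$.
Delete~$C$ from the sequence, so that $\lambda$ and~$\rho$ are replaced by a single window~$\mu$.
We replace the pair $(w_{j-1},w_j)$ by a single window between $u_{j-1}$ and~$u_{j+1}$ according to
\[
(\lambda,\rho)\mapsto\mu,\qquad (w,\rho)\mapsto w\ \text{ for $w\neq\lambda$},\qquad (\lambda,w)\mapsto w\ \text{ for $w\neq\rho$}.
\]
Here $w$ does not lie inside~$C$, as a valid selection contains no loop.
The first rule suppresses the vertex~$C$ of degree~2 in the tree, and the other two delete the leaf~$C$.
Each window between $u_{j-1}$ and~$u_{j+1}$ in the shorter sequence arises from exactly one rule, so this is a bijection between the valid selections of the two sequences.
Again we are done by induction.
\end{proof}

\subsection{Proofs of theorems}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
We show by induction on~$|P|$ that $\cF_P$ has a Hamilton path for every nonempty closed set~$P$ with $\cT_P\neq\emptyset$.
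This applies to $P=S$, since for $n\geq 3$ the obstacles extend to a triangulation of~$S$.

The case $|P|=1$ is trivial.
Otherwise choose a free vertex~$p$ by Lemma~\ref{lem:free}.
By Lemma~\ref{lem:partition} the set~$\cT_{P-p}$ is nonempty, so $\cF_{P-p}$ has a Hamilton path $T_1,\ldots,T_N$.
Using Lemma~\ref{lem:fiber}, we traverse~$X(T_i)$ from $T_i+pq_1$ to~$T_i+pq_d$ if $i$ is odd, and in the opposite direction if $i$ is even.
By the same lemma, these paths join up to a path in~$\cF_P$.
It visits every tree exactly once by Lemma~\ref{lem:partition}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Free vertices and the comb of a tree can be found in polynomial time.
The recursion in the previous proof has $n$ levels, each of which processes one fiber at a time.
So it suffices to generate the path from Lemma~\ref{lem:comb}, in either direction, with polynomial delay and space.

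We implement each induction step of that lemma as a procedure that reads~$Q$ and outputs the longer path.
The traversal of a cell is determined by the neighboring states on~$Q$ and by the parity of the number of even states on one side of it.
Suppose that the parity of the total number of even states is known.
Then the procedure can keep track of both parities while reading~$Q$ in either direction, and it needs to read only one state ahead.
As it outputs at least one state per cell, a chain of at most $n$ such procedures has polynomial delay and space.

It remains to compute this total parity.
Given a comb, we form two multigraphs whose edges are its spokes and links.
The vertices of the first one are the blocks, and the vertices of the second one are the intervals into which the links cut the sequence of positions.
Each of them has one more vertex, which is the other end of all spokes.
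Conditions~(S2) and~(S1) say that the spokes in~$\sigma$, together with the links not in~$\sigma$, form a spanning tree of the first and of the second multigraph, respectively.
If $B_1$ and~$B_2$ are the incidence matrices without the row of the extra vertex, then by the Cauchy--Binet formula the number of states is $\det(B_1B_2^{\mathsf T})$ modulo~2.
By deleting and contracting edges, we can also prescribe for some elements whether they belong to~$\sigma$.
A state is even if and only if, for some $t\geq j+1$, its first element from~$s_{j+1}$ onwards is~$s_t$.
So the required parity is a sum of at most~$n$ determinants.
\end{proof}

\section{Proof of Theorem~\ref{thm:cycle}}
\label{sec:cycle}

In this section there are no obstacles.
Let $n\geq 4$, let $P=S$, and let $p$ be any vertex of~$\conv(S)$.
Then $p$ is free, and $q_1,\ldots,q_d$ are all the other points, with $d=n-1\geq 3$.
The next lemma lets one fiber absorb all but one tree of another fiber.

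\begin{lemma}
\label{lem:absorb}
There are distinct trees $T,\tT\in\cT_{S-p}$ such that $\cF_S$ has a path from $T+pq_1$ to~$T+pq_d$ with vertex set $\big(X(T)\cup X(\tT)\big)\setminus\{\tT+pq_1\}$.
\end{lemma}

\begin{proof}
We distinguish whether or not there is an index $1<i<d$ such that $q_i$ lies inside the triangle~$pq_{i-1}q_{i+1}$.

{\bf Case~(a):} There is no such index.
Then $p,q_1,\ldots,q_d$ is a convex polygon.
Let $T$ be the path $q_1,\ldots,q_d$, and let $\tT:=T-q_1q_2+q_1q_d$.
Only $q_1$ and~$q_d$ are $\tT$-visible, and $q_1q_d$ is not a link.
Hence $X(\tT)=\{\tT+pq_1,\tT+pq_d\}$.

All points~$q_j$ are $T$-visible, and all edges of~$T$ are links.
We construct the path through~$X(T)$ as in the proof of Lemma~\ref{lem:comb}, with $C=\{1\}$.
The last state~$\{s_d\}$ is not anchored because $d\geq 3$, so the path ends with the two trees
\[
T-q_1q_2+pq_1+pq_d\quad\text{and}\quad T+pq_d.
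\]
We insert $\tT+pq_d$ between them.
The edge at the leaf~$q_1$ then moves from~$p$ to~$q_d$ and from there to~$q_2$, and both steps are empty-triangle rotations.

{\bf Case~(b):} The point~$q_i$ lies inside~$pq_{i-1}q_{i+1}$.
Let $T_0$ be the path $q_1,\ldots,q_{i-1},q_{i+1},\ldots,q_d$, and let
\[
T:=T_0+q_{i-1}q_i\quad\text{and}\quad \tT:=T_0+q_iq_{i+1}.
\]
In both trees all points are visible, and all edges except~$q_{i-1}q_{i+1}$ are links.
The trees in the two fibers are subgraphs of the plane graph formed by all segments $pq_j$ and~$q_jq_{j+1}$ together with~$q_{i-1}q_{i+1}$.
Its inner faces are triangles, so any flip that exchanges two sides of an inner face is an empty-triangle rotation.
All flips below are of this kind.

In both combs $\{i\}$ is a leaf block, and deleting it gives the same smaller comb.
Let $Q$ be a Hamilton path from~$\{s_1\}$ to~$\{s_d\}$ on the states of this comb.
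For a state~$\sigma$ on~$Q$, remove its links from~$T_0$, add its spokes, and attach~$q_i$ as a leaf to $q_{i-1}$, to~$q_{i+1}$, or to~$p$.
We call the resulting trees $L(\sigma)$, $R(\sigma)$ and~$U(\sigma)$, respectively.
They are pairwise adjacent, and we refer to them as the \emph{triple} of~$\sigma$.

As before, $\sigma$ is anchored if it contains~$s_{i+1}$.
Since $i-1$ and~$i+1$ are in the same block, the map $\sigma\mapsto\bar\sigma=\sigma-s_{i+1}+s_{i-1}$ is a bijection from the anchored states to the states that contain~$s_{i-1}$.
For anchored~$\sigma$, let $L'(\sigma)$ and~$R'(\sigma)$ arise from $L(\sigma)$ and~$R(\sigma)$ by replacing $pq_{i+1}$ with~$pq_i$.
By~\eqref{eq:states}, the fiber~$X(\tT)$ consists of all trees $R(\sigma)$ and~$R'(\sigma)$, and of the trees~$U(\sigma)$ with $\sigma$ even.
As every state has odd size, the mirror image of~\eqref{eq:states} shows that $X(T)$ consists of all trees $L(\sigma)$ and~$L'(\sigma)$, and of the trees~$U(\sigma)$ with $\sigma$ odd.

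Every edge of~$Q$ gives a bijection between the triples of its two states.
If the edge~$\sigma\tau$ is not a jump, we use the flips $L(\sigma)L(\tau)$, $R(\sigma)R(\tau)$ and~$U(\sigma)U(\tau)$.
For a jump~$\bar\sigma\sigma$, we use the three paths
\[
L(\bar\sigma),L'(\sigma),R'(\sigma),R(\sigma);\qquad
R(\bar\sigma),R'(\sigma),L'(\sigma),L(\sigma);\qquad
U(\bar\sigma),L'(\sigma),R'(\sigma),U(\sigma).
\]
In both situations the two trees of type~$U$ correspond to each other.

We now visit the triples in the order of~$Q$, moving from each one to the next along one of these connections.
In the first triple we go from $L(\{s_1\})=T+pq_1$ to~$U(\{s_1\})$, omitting $R(\{s_1\})=\tT+pq_1$.
All other triples are visited completely, and each can be left at either of the two trees where it was not entered.
We can thus avoid entering the last triple at~$L(\{s_d\})$: if $Q$ has two states we enter at~$U(\{s_d\})$, and otherwise we choose the exit of the preceding triple accordingly.
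So we can end at $L(\{s_d\})=T+pq_d$.

Apart from~$\tT+pq_1$, this path misses only the pairs $L'(\sigma),R'(\sigma)$ for which $\bar\sigma\sigma$ is not an edge of~$Q$.
Such an anchored state~$\sigma$ differs from~$\{s_1\}$, so the path contains an edge between $L(\sigma)$ and some $Z\in\{R(\sigma),U(\sigma)\}$.
Replacing this edge by $L(\sigma),L'(\sigma),R'(\sigma),Z$ for each such~$\sigma$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
We use induction on~$n$.
For $n=3$, the three trees are pairwise adjacent.
For $n\geq 4$, let $T_1,\ldots,T_N$ be a Hamilton cycle of~$\cF_{S-p}$.

If $N$ is even, we traverse the fibers $X(T_1),\ldots,X(T_N)$ in alternating directions, as in the proof of Theorem~\ref{thm:path}.
This gives a Hamilton path from $T_1+pq_1$ to~$T_N+pq_1$, and its ends are adjacent by Lemma~\ref{lem:fiber}.

If $N$ is odd, take $T$ and~$\tT$ from Lemma~\ref{lem:absorb}, and number the cycle so that $T_N=\tT$.
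We traverse $X(T_1),\ldots,X(T_{N-1})$ in alternating directions, using the path from Lemma~\ref{lem:absorb} in place of the path through~$X(T)$.
This gives a path from $T_1+pq_1$ to~$T_{N-1}+pq_1$.
By Lemma~\ref{lem:partition}, it visits every tree except~$T_N+pq_1$, and by Lemma~\ref{lem:fiber} this tree is adjacent to both of its ends.
\end{proof}

\section{Open problems}
\label{sec:open}

The one type of flip not covered by Theorem~\ref{thm:cycle} is the slide.
Does every point set in general position admit a Gray code by slides?
Our fibers do not help here, as the edge at~$p$ cannot slide past a window that is not an edge of the tree.

The proof of Lemma~\ref{lem:absorb} uses segments that an obstacle could block.
Can the Gray code in Theorem~\ref{thm:path} always be made cyclic for $n\geq 3$?

Finally, our cyclic Gray code depends on the parity of the number of non-crossing spanning trees on subsets of~$S$, so Theorem~\ref{thm:algo} does not apply to it.
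Can a cyclic listing be generated with polynomial delay and space?

\end{document}
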